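# Magnetocrystalline Anisotropy Energy of Transition Metal Thin Films: The Exact Upper Limit of Band Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest perpendicular magnetocrystalline anisotropy that any bandstructure can produce. For a strong ferromagnet with a threefold or higher axis it is $\lambda_{so}\min(n,1,5-n)$ per atom, where $\lambda_{so}$ is the spin-orbit coupling (SOC) constant and $n$ the minority $d$-bandfilling. The proof is variational and non-perturbative. It covers any number of layers, $s$-$d$ hybridization, disorder and finite temperature, and it applies to self-consistent spin-density functionals without the force theorem. A film near the maximum $\lambda_{so}$ must have a flat, degenerate $(xy,\,x^2-y^2)$ band at the Fermi level. Without a symmetry axis, the limit lies between $1.05\,\lambda_{so}$ and $1.25\,\lambda_{so}$. Spin flips at finite exchange splitting are bounded by an explicit remainder. The atomic limit $3\lambda_{so}/2$ is reached by correlated atoms, but by no strong ferromagnet within band theory.

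## I. INTRODUCTION

The magnetocrystalline anisotropy energy $E_{anis}$ of 3$d$ films is usually obtained in second order in SOC [1]. Whether band degeneracies at the Fermi level $E_F$ add significantly to it was long disputed [2,3]. Lessard, Moos, and Hübner [4] included SOC non-perturbatively and traced the peaks of $E_{anis}$ in Fe and Ni films to degeneracies along lines in $\mathbf k$-space. In a linearized two-band model they estimated the maximal contribution as $\lambda_{so}/2$ times the fraction of states involved. They also remarked that Fe and Ni stay below the largest possible anisotropy, which they did not determine.

Later work has approached this maximum by examples. Strandberg, Canali, and MacDonald [5] showed that a singly occupied orbital doublet $\pm m$ contributes $|m|\lambda_{so}/2$ in first order. The same mechanism was found in adatoms and supported dimers [6,7]. Ke and van Schilfgaarde [8] derived second-order selection rules: within one spin direction, transitions at fixed $|m|$ favor the axis, while those changing $|m|$ favor the plane. The accuracy of perturbation theory and of the force theorem has been tested numerically [9].

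The upper limit usually quoted is set by the orbital moment of the free atom [10]. One spin direction carries an orbital moment of at most 3, which gives $3\lambda_{so}/2$ for a strong ferromagnet. We know of no better bound valid for all bandstructures. Three questions therefore remain: (i) Can hybridizing bands, or several degeneracies together, exceed the value $\lambda_{so}$ of a single $m=\pm2$ doublet? (ii) Are degeneracies necessary for the largest anisotropy? (iii) Do the answers survive self-consistency and finite temperature?

Here we prove that the perpendicular anisotropy per atom of a strong ferromagnet with a threefold or higher axis obeys

$$E_\perp\le\lambda_{so}\min(n,\,1,\,5-n),\tag{1}$$

and that this is optimal for every $n$. The doublet that saturates Eq. (1) is that of Ref. [5]. The new statement is that nothing in band theory does better. This depends on the symmetry: we construct a bandstructure without an axis that does exceed $\lambda_{so}$.

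Section II sets up the model and the trial states. Equation (1) is derived in III.A, and the necessity of degeneracies in III.B. Sections III.C to III.F treat lower symmetry, spin flips, temperature, alloys and correlations. Section IV collects the results and the open points.

## II. THEORY

### A. Bandstructures

We consider $N$ transition metal atoms in a finite orthonormal basis of real orbitals. It contains five $d$ orbitals per atom and any number of further orbitals without SOC. No periodicity is assumed. All bounds are uniform in $N$ and thus hold for infinite films.

Spin is quantized along the magnetization direction $\mathbf u$. A state is a one-particle density matrix $0\le\gamma\le1$ with spin-diagonal blocks $\gamma_\uparrow,\gamma_\downarrow$ and off-diagonal block $\gamma_o=\gamma_{\uparrow\downarrow}$. Our only assumption on the energy without SOC is that it is a continuous function

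$$W(\mathrm{Re}\,\gamma_\uparrow,\mathrm{Re}\,\gamma_\downarrow)$$

of the entrywise real parts. This covers two schemes.

- In a *tight-binding scheme* with the force theorem, as in Ref. [4], $W=\sum_\sigma\mathrm{tr}\,H_\sigma\gamma_\sigma$ with arbitrary real symmetric $H_\sigma$.
- In a *self-consistent* collinear local or gradient-corrected spin-density functional, the kinetic energy and the spin densities depend only on $\mathrm{Re}\,\gamma_\sigma$.

Functionals that depend on orbital currents, such as LDA+$U$, are not covered.

### B. Spin-orbit coupling

We write $\lambda=\lambda_{so}$. As in Ref. [4], we split $H_{so}=\lambda\,\mathbf l\cdot\mathbf s$ into

$$H_{so}^{par}(\mathbf u)=\frac{\lambda}{2}\begin{pmatrix}l_{\mathbf u}&0\\0&-l_{\mathbf u}\end{pmatrix},\qquad l_{\mathbf u}=\mathbf u\cdot\mathbf l,\tag{2}$$

and the spin-flip part $H_{so}^{antipar}$. For $\mathbf u=\hat z$, the upper right block of the latter is $\lambda l_-/2$. The matrices $l_{\mathbf u}$ are Hermitian and purely imaginary, so their trace against any real symmetric matrix vanishes.

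Let $I_m$ be the isometry from $\mathbb C^N$ onto the $d$ orbitals with $l_z=m$. The projectors $\Pi_1$ and $\Pi_2$ onto $|m|=1$ and $|m|=2$ are real and have trace $2N$. We use

$$|l_z|=2\Pi_2+\Pi_1,\qquad I_{\pm2}^\dagger\, l_\pm=2I_{\pm1}^\dagger,\qquad\|l_\pm\|=\sqrt6 .\tag{3}$$

Here $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ will denote the Hilbert–Schmidt norm.

### C. Anisotropy energy

At fixed electron number and temperature $T\ge0$ ($k_B=1$), the free energy per atom is

$$F(\mathbf u)=\frac1N\min_\gamma\left\{W+\mathrm{tr}\,\gamma H_{so}(\mathbf u)+T\,s(\gamma)\right\},\tag{4}$$

with $s(\gamma)=\mathrm{tr}[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)]$. The dipolar energy is not included.

Let $\mathbf u_1,\dots,\mathbf u_p$, with $p\ge3$, have a common polar angle $\theta$ and equally spaced azimuths $\phi_j$. Brackets $\langle\cdot\rangle$ denote the average over $j$. We define

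$$E_\perp(\theta)=\langle F(\mathbf u_j)\rangle-F(\hat z).\tag{5}$$

If the film normal is a $p$-fold axis, as for fcc(001) and fcc(111), all $F(\mathbf u_j)$ are equal. Then $E_\perp(\pi/2)=-E_{anis}$ in the sign convention of Ref. [4]. The same holds for a random alloy with this symmetry after averaging over configurations.

### D. Trial states

We change only the imaginary part of a density matrix, so that $W$ cancels exactly. The standard matrix inequalities used below are found in Ref. [11].

For a density matrix $\gamma$ of one spin direction, let $\mathcal C(\gamma)$ be the set of Hermitian $\gamma'$ with $\mathrm{Re}\,\gamma'=\mathrm{Re}\,\gamma$ whose eigenvalues are majorized by those of $\gamma$. This set is convex and closed under complex conjugation. Its members are density matrices with the same trace and with $s(\gamma')\le s(\gamma)$. The largest orbital moment available in it,

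$$\nu_\gamma(\mathbf u)=\max_{\gamma'\in\mathcal C(\gamma)}\mathrm{tr}\,\gamma' l_{\mathbf u},\tag{6}$$

is a seminorm in $\mathbf u$. It is at most $3N$ for unit vectors.

Now let $\gamma$ be a minimizer of Eq. (4) for a direction $\mathbf v$. Dropping $\gamma_o$ leaves $W$ unchanged and does not raise $s$. We then replace each $\gamma_\sigma$ by the member of $\mathcal C(\gamma_\sigma)$ that is most favorable for the direction $\mathbf u$. This trial state gives

$$F(\mathbf u)-F(\mathbf v)\le\frac{\lambda}{2N}\sum_\sigma\Big[\,|\mathrm{tr}\,\gamma_\sigma l_{\mathbf v}|-\nu_{\gamma_\sigma}(\mathbf u)\Big]+E_{flip},\tag{7}$$

where $E_{flip}=|\mathrm{tr}\,\gamma H_{so}^{antipar}(\mathbf v)|/N$.

It suffices to bound the square bracket for projectors. To see this, write $\gamma_\sigma=\sum_rt_rP_r$ with nested spectral projectors $P_r$ (including 0 and 1), $t_r\ge0$ and $\sum_r t_r=1$. Take any $\gamma_r'\in\mathcal C(P_r)$. The $k$ largest eigenvalues of $\sum_rt_r\gamma_r'$ sum to at most $\sum_rt_r\min(k,\mathrm{rank}\,P_r)$, which is the corresponding sum for $\gamma_\sigma$. Hence $\nu_{\gamma_\sigma}\ge\sum_rt_r\nu_{P_r}$, while $|\mathrm{tr}\,\gamma_\sigma l_{\mathbf v}|\le\sum_rt_r|\mathrm{tr}\,P_rl_{\mathbf v}|$.

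For a projector $P$, the set $\mathcal C(P)$ consists of all density matrices with real part $S=\mathrm{Re}\,P$. We write $\nu=\nu_P$ and introduce

$$Y=\big(1-|2S-1|\big)^{1/2},\qquad D=1-Y,\qquad X=2\big[S(1-S)\big]^{1/2}=Y(2-Y^2)^{1/2}.\tag{8}$$

These real matrices commute and have spectra in $[0,1]$. $Y$ equals one on half-occupied states and zero on full or empty ones. From $(2-Y)^2-(2-Y^2)=2D^2\ge0$ we get

$$X\le2Y-Y^2=1-D^2.\tag{9}$$

*Upper bound on the moment.* If $S+A\in\mathcal C(P)$, then also $S-A\in\mathcal C(P)$. Averaging $(S\pm A)^2\le S\pm A$ gives $A^2\le S(1-S)$. Since the square root is operator monotone, $\pm A\le|A|\le X/2$. Therefore

$$\nu(\hat z)\le\mathrm{tr}\,\Pi_2X+\tfrac12\mathrm{tr}\,\Pi_1X.\tag{10}$$

*Lower bound on the moment.* Let $K$ be Hermitian and purely imaginary with $\|K\|\le1$. Since $Y^2/2=\min(S,1-S)$, we have

$$S+\tfrac12YKY\in\mathcal C(P).\tag{11}$$

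## III. RESULTS AND DISCUSSION

### A. Monolayers and multilayers with a symmetry axis

Let $n_\sigma$ be the number of $d$ electrons of spin $\sigma$ per atom in a minimizer for $\hat z$, and let $f(n)=\min(n,1,5-n)$. **For every $W$, $\lambda$, $T$ and $\theta$,**

$$E_\perp(\theta)\le\lambda\,[f(n_\uparrow)+f(n_\downarrow)]+E_{flip}.\tag{12}$$

By the *strong-ferromagnet limit* we mean that the majority $d$ levels lie infinitely far below $E_F$. Then $n_\uparrow=5$ and $E_{flip}=0$, and Eq. (12) becomes Eq. (1). Finite exchange splitting is treated in III.D.

To prove Eq. (12), we bound the bracket in Eq. (7), averaged over $j$, by $2Nf(n_\sigma)$. The bounds $2Nn_\sigma$ and $2N(5-n_\sigma)$ follow from $\nu\ge0$, $\|l_z\|=2$ and $\mathrm{tr}\,\gamma l_z=-\mathrm{tr}(1-\gamma)l_z$. It remains to show, for a projector $P$ with $\mu=|\mathrm{tr}\,Pl_z|$, that

$$\mu-\langle\nu(\mathbf u_j)\rangle\le2N.\tag{13}$$

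The mechanism is that a moment above $2N$ needs partly occupied states with both $|m|=2$ and $|m|=1$. The in-plane components of $\mathbf l$ couple these states and recover the excess. This is a non-perturbative counterpart of the selection rules of Ref. [8].

Let $l_\phi=\frac12(e^{-i\phi}l_++e^{i\phi}l_-)$. In Eq. (11) we choose

$$K_\phi=\Pi_2l_\phi\Pi_1+\Pi_1l_\phi\Pi_2=e^{-i\phi}\kappa+e^{i\phi}\kappa^\dagger,\qquad\kappa=I_2I_1^\dagger+I_{-1}I_{-2}^\dagger .$$

This matrix is purely imaginary and satisfies $K_\phi^2=\Pi_1+\Pi_2$. Put $B_j=\frac12YK_{\phi_j}Y$ and $\Gamma=\langle\mathrm{tr}\,B_jl_{\phi_j}\rangle$. For $p\ge3$, both $e^{i\phi_j}$ and $e^{2i\phi_j}$ average to zero. Hence $\langle B_j\rangle=0$ and

$$2\Gamma=\mathrm{Re}\,\mathrm{tr}\,\kappa^\dagger Yl_+Y=\sum_\pm\mathrm{Re}\,\mathrm{tr}\,I_{\pm2}^\dagger\,Y\,l_\pm\,Y\,I_{\pm1}.$$

We write the first factor $Y$ as $1-D$ and use Eq. (3):

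$$2\Gamma=2\,\mathrm{tr}\,\Pi_1Y-\sum_\pm\mathrm{Re}\,\mathrm{tr}\,(DI_{\pm2})^\dagger\, l_\pm\,YI_{\pm1}.$$

Each term of the sum is at most $\sqrt6\,\|DI_{\pm2}\|_2\|YI_{\pm1}\|_2$. Thus, for every $b>0$,

$$2\Gamma\ge2\,\mathrm{tr}\,\Pi_1Y-b\,\mathrm{tr}\,\Pi_2D^2-\frac{3}{2b}\,\mathrm{tr}\,\Pi_1Y^2.\tag{14}$$

Together with Eq. (10) this gives, for every $c>0$,

$$2(\mu-c\Gamma)\le\mathrm{tr}\,\Pi_2\big(2X+cbD^2\big)+\mathrm{tr}\,\Pi_1\Big(X-2cY+\frac{3c}{2b}Y^2\Big).$$

Both parentheses on the right are functions of the single matrix $Y$, so only scalar inequalities remain.

For $c=1$ and $b=3/2$, Eq. (9) shows that the first parenthesis is at most $2-D^2/2$ and the second at most zero. Hence

$$\mu-\Gamma\le2N-\tfrac14\,\mathrm{tr}\,\Pi_2D^2.\tag{15}$$

This proves Eq. (13) for $\theta=\pi/2$.

For $c=4/5$ and $b=5/2$, the first parenthesis is at most 2. The second equals $Y[(2-Y^2)^{1/2}+\frac{12}{25}Y-\frac85]$. It is not positive, because the Cauchy–Schwarz inequality gives $(2-Y^2)^{1/2}+\frac{12}{25}Y\le\sqrt{1538}/25<8/5$. Hence

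$$\mu-\tfrac45\Gamma\le2N.\tag{16}$$

For general $\theta$ we distinguish two cases.

- If $|\cos\theta|\ge1/3$, then $P$ or its complex conjugate gives $\langle\nu\rangle\ge\mu/3$. Equation (13) follows from $\mu\le3N$.
- Otherwise $\sin\theta>4/5$. The states $S+B_j$ and $S$ give $\langle\nu\rangle\ge\max(\Gamma\sin\theta,0)$, and Eq. (13) follows from Eq. (16).

This completes the proof of Eq. (12).

**Equation (1) is optimal at every filling.** Take uncoupled atoms at $T=0$ with the minority levels $m=\pm2$ at zero energy. Put each of the levels $m=0$ and $m=\pm1$ at $+\Delta$ or $-\Delta$, and let $\Delta\to\infty$. The doublet splits into $\pm\lambda$ for $\mathbf u=\hat z$ and remains degenerate for in-plane $\mathbf u$.

With one electron per doublet, $E_\perp(\pi/2)\to\lambda$. Occupying none, one, two or all three of the other orbitals gives $n=1,2,3,4$, and mixtures of such atoms give the intermediate fillings. With all three orbitals empty or all three full, varying the occupation of the doublets gives $\lambda n$ for $n<1$ and $\lambda(5-n)$ for $n>4$.

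The argument is also local in $\mathbf k$-space. In the tight-binding scheme at fixed $E_F$, take any set of $\mathbf k$ points invariant under $\mathbf k\to-\mathbf k$ and under the $p$-fold rotation. Its Bloch states span a space of the kind described in II.A. A fraction $q$ of the Brillouin zone therefore contributes at most $\lambda q$ per atom to the minority-band anisotropy, however many bands meet there. This is the rigorous and optimal form of the two-band estimate of Ref. [4].

### B. The electronic origin of the largest $E_{anis}$

We now show that only a degeneracy can bring a film close to the maximum. Consider the tight-binding scheme at $T=0$ in the strong-ferromagnet limit. Let $E_F$ be a Fermi level of $H_\downarrow$ without SOC, and let $Q$ project onto its eigenstates with $|E-E_F|>\delta$. **If $E_\perp(\pi/2)\ge(1-\varepsilon)\lambda$, then for every $\delta>0$**

$$\frac{\mathrm{tr}\,Q\Pi_2}{2N}\le\varepsilon\left(2+\sqrt{5\lambda/\delta}\right)^2.\tag{17}$$

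The left side is the fraction of the $xy$ and $x^2-y^2$ density of states lying farther than $\delta$ from $E_F$.

Let $P$ be the minority ground state for $\hat z$. The trial states $S+B_j$ give

$$2N(1-\varepsilon)\le\mu-\Gamma .$$

Equation (15) then yields $\|D\Pi_2\|_2^2\le8\varepsilon N$, and Eq. (16) yields $\mu\le2N+8\varepsilon N$.

Next we use a real ground state of $H_\downarrow$, with energy $E_0$, as the in-plane trial state. This gives

$$\mathrm{tr}\,H_\downarrow S-E_0\le\tfrac12\lambda\mu-(1-\varepsilon)\lambda N\le5\varepsilon\lambda N.$$

Let $h_\pm\ge0$ be the positive and negative parts of $h=H_\downarrow-E_F$. The left side equals

$$\mathrm{tr}\,h_+S+\mathrm{tr}\,h_-(1-S)\ge\tfrac12\,\mathrm{tr}\,|h|Y^2\ge\tfrac12\delta\,\|QY\|_2^2.$$

Thus $\|QY\|_2^2\le10\varepsilon\lambda N/\delta$. Equation (17) follows from $\|Q\Pi_2\|_2\le\|QY\|_2+\|D\Pi_2\|_2$.

As $\varepsilon\to0$, the whole $(xy,\,x^2-y^2)$ weight collapses onto $E_F$. The degeneracy must therefore fill the Brillouin zone, rather than a line in it.

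### C. Films of lower symmetry

**In the strong-ferromagnet limit, without any symmetry and for any two directions,**

$$F(\mathbf u)-F(\mathbf v)\le\tfrac54\lambda.\tag{18}$$

In particular $|E_{anis}|\le5\lambda/4$, for an easy plane as well as for an easy axis.

Rotations act on the real $d$ orbitals by real matrices. We may therefore take $\mathbf u=\hat x$ and $\mathbf v$ in the $xz$ plane. Put $k=\Pi_2l_x\Pi_1$, so that $kk^\dagger=\Pi_2$ and $k^\dagger l_x=\Pi_1$. Equation (11) with $K=k+k^\dagger$, together with $\|l_x\|=2$, gives

$$\nu(\hat x)\ge\mathrm{tr}\,\Pi_1Y-\mathrm{Re}\,\mathrm{tr}\,(Dk)^\dagger l_xY\Pi_1\ge\mathrm{tr}\,\Pi_1Y-2\,\mathrm{tr}\,\Pi_2D^2-\tfrac12\mathrm{tr}\,\Pi_1Y^2.$$

With Eqs. (9) and (10) we obtain

$$\nu(\hat z)-\tfrac12\nu(\hat x)\le\mathrm{tr}\,\Pi_2(X+D^2)+\tfrac12\mathrm{tr}\,\Pi_1\big(Y-\tfrac12Y^2\big)\le\tfrac52N.$$

Let $a=\nu(\hat x)/N\le3$. Since $\nu$ is a seminorm,

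$$\nu(\mathbf v)/N\le\big[a^2+(5/2+a/2)^2\big]^{1/2}\le5/2+a,$$

where the last step holds for $0\le a\le10$. Inserting this in Eq. (7) proves Eq. (18).

The constant in Eq. (18) cannot be lowered to one. Let $V$ be the span of the three $d$ states

$$|1\rangle,\qquad\big(\sqrt3\,|2\rangle-\sqrt2\,|0\rangle\big)/\sqrt5,\qquad|-2\rangle .$$

Because $l_x|1\rangle=|2\rangle+\sqrt{3/2}\,|0\rangle$, all matrix elements of $l_x$ within $V$ vanish. The projection of $l_z$ onto $V$ has the eigenvalues $1$, $6/5$ and $-2$.

Let $g$ be zero on $V$ and $\Delta$ on its complement. On a pair of atoms $A,B$ define $|\pm\rangle=(|A\rangle\pm i|B\rangle)/\sqrt2$ and

$$H_\downarrow=g\otimes|+\rangle\langle+|+\bar g\otimes|-\rangle\langle-| .$$

This matrix is real. For $\Delta\to\infty$, its six low levels stay at zero for $\mathbf u=\hat x$. For $\mathbf u=\hat z$ they move to $\pm\lambda/2$, $\pm3\lambda/5$ and $\pm\lambda$. With three minority electrons per pair at $T=0$,

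$$F(\hat x)-F(\hat z)\to\tfrac{21}{20}\lambda .$$

### D. Finite exchange splitting

In the tight-binding scheme at $T=0$, the majority band and the spin flips can be bounded from the bandstructure alone. Let the film have a $p$-fold axis, and let $E_F$ be a Fermi level for the direction $\mathbf u_1$. We need two properties of $H_\uparrow$, both per atom: the $d$-projected density of states $\rho_\uparrow$, and the number $\mathcal N(\delta)$ of states with $|E-E_F|<\delta$.

**For the complete SOC matrix, any exchange splitting and any $\delta>0$,**

$$E_\perp(\theta)\le\lambda+R,\qquad R=\delta\,\mathcal N(\delta)+\frac32\lambda^2\int\frac{\rho_\uparrow(E)\,dE}{\max(|E-E_F|,\delta)}.\tag{19}$$

If all majority states are at least $\Delta$ away from $E_F$, then $R\le15\lambda^2/2\Delta$. If an $s$ band crosses $E_F$ and the majority density of states is bounded, choosing $\delta\propto\lambda^2$ gives $R=O(\lambda^2\ln(1/\lambda))$. No condition is placed on the minority band.

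Put $h_\sigma=H_\sigma-E_F$, and let $\Omega(\mathbf u)$ be the minimum of $\sum_\sigma\mathrm{tr}\,h_\sigma\gamma_\sigma+\mathrm{tr}\,\gamma H_{so}(\mathbf u)$ at free electron number. By the choice of $E_F$,

$$NE_\perp(\theta)\le\Omega(\mathbf u_1)-\Omega(\hat z).$$

Let $\gamma$ attain $\Omega(\hat z)$, and let $P_0$ be the real projector onto $h_\uparrow<0$. Define $Z=\gamma_\uparrow-P_0$ and $G=Z^2+\gamma_o\gamma_o^\dagger$. Then $0\le G\le1$, since $G$ is a diagonal block of $(\gamma-P_0\oplus0)^2$.

We use a standard estimate for the cost of disturbing a Fermi sea [12]. From $\gamma^2\le\gamma$ it follows that

$$P_0GP_0\le-P_0ZP_0,\qquad(1-P_0)G(1-P_0)\le(1-P_0)Z(1-P_0).$$

With $\omega=\max(|h_\uparrow|,\delta)$, this implies

$$\mathrm{tr}\,h_\uparrow Z\ge\mathrm{tr}\,|h_\uparrow|G\ge\mathrm{tr}\,\omega G-N\delta\,\mathcal N(\delta).$$

The SOC terms that involve majority states are $\frac\lambda2\mathrm{tr}\,Zl_z+\lambda\,\mathrm{Re}\,\mathrm{tr}\,\gamma_o^\dagger l_-$. Completing the squares in $Z$ and $\gamma_o$ gives

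$$\mathrm{tr}\,\omega G+\tfrac\lambda2\mathrm{tr}\,Zl_z+\lambda\,\mathrm{Re}\,\mathrm{tr}\,\gamma_o^\dagger l_-\ge-\lambda^2\,\mathrm{tr}\,\omega^{-1}\Big(\frac{l_z^2}{16}+\frac{l_-l_+}{4}\Big).$$

On the $d$ orbitals $l_-l_+=6-l_z^2-l_z$. The term linear in $l_z$ drops out because $\omega$ is real, and what remains in the parenthesis is at most $3/2$. Therefore

$$\Omega(\hat z)\ge\mathrm{tr}\,h_\uparrow P_0+\mathrm{tr}\,h_\downarrow\gamma_\downarrow-\tfrac\lambda2\mathrm{tr}\,\gamma_\downarrow l_z-NR.$$

For the directions $\mathbf u_j$ we use the trial states $P_0\oplus\gamma'$ with $\gamma'\in\mathcal C(\gamma_\downarrow)$. Equation (13) then gives Eq. (19).

The remainder cannot be omitted when majority $d$ states reach $E_F$. Take an atom with four electrons and exchange splitting $J\to\infty$, and let a crystal field put $m=0,\pm2$ at an energy $J$ above $m=\pm1$. Two electrons then share five degenerate states: $m=0,\pm2$ with spin up and $m=\pm1$ with spin down. Within these, $H_{so}/\lambda$ has the eigenvalues $(1,1,1,-\frac32,-\frac32)$ for $\hat z$ and $(0,\pm\frac12,\pm1)$ for $\hat x$. Hence $E_\perp(\pi/2)\to3\lambda/2$.

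### E. Temperature dependence

Lessard *et al.* found numerically that the anisotropy decays with electron temperature on the scale $\lambda$ [4]. A decay on this scale bounds all bandstructures. **In the strong-ferromagnet limit, for any two directions,**

$$F(\mathbf u)-F(\mathbf v)\le2T\left[\ln\cosh\frac{\lambda}{2T}+\ln\cosh\frac{\lambda}{4T}\right]\le\frac{5\lambda^2}{16T}.\tag{20}$$

Let $\gamma$ be the minority block of a minimizer for $\mathbf v$, and put $\alpha=2\,\mathrm{Re}\,\gamma-1$ and $\beta=2(\gamma-\mathrm{Re}\,\gamma)$. Up to a constant, $s(\gamma)=\mathrm{tr}\,\eta(\alpha\pm\beta)$ for either sign, where

$$\eta(r)=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)}.$$

Convexity and McCarthy's inequality, $\mathrm{tr}(A+B)^k\ge\mathrm{tr}A^k+\mathrm{tr}B^k$ for $A,B\ge0$ [13], give

$$\tfrac12\sum_\pm\mathrm{tr}(\alpha\pm\beta)^{2k}\ge\mathrm{tr}(\alpha^2+\beta^2)^k\ge\mathrm{tr}\,\alpha^{2k}+\mathrm{tr}\,\beta^{2k}.$$

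Thus $s(\gamma)-s(\mathrm{Re}\,\gamma)\ge\mathrm{tr}\,\eta(\beta)$. The trial state $\mathrm{Re}\,\gamma$ now yields

$$N[F(\mathbf u)-F(\mathbf v)]\le\tfrac\lambda4\mathrm{tr}\,\beta l_{\mathbf v}-T\,\mathrm{tr}\,\eta(\beta)\le T\,\mathrm{tr}\ln\cosh\frac{\lambda l_{\mathbf v}}{4T}.$$

The last step uses Peierls' inequality in the eigenbasis of $l_{\mathbf v}$ and $\max_r[xr-\eta(r)]=\ln\cosh x$. This is Eq. (20).

The half-filled doublet of III.A has the anisotropy $2T\ln\cosh(\lambda/2T)$. Together with Eq. (1), this fixes the largest perpendicular anisotropy exactly at $T=0$, within a factor $3/2$ at every $T$, and within $5/4$ for $T\gg\lambda$.

### F. Alloys and correlated atoms

Let the atoms have different SOC constants $\lambda_i=w_i\lambda$ with $0\le w_i\le1$. **In the strong-ferromagnet limit,**

$$E_\perp(\pi/2)\le\frac1N\sum_i\lambda_i\Big(2-\frac{\lambda_i}{\lambda}\Big)\le\lambda.\tag{21}$$

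To prove this, replace $\mathbf l$ by $w\mathbf l$ and $K_\phi$ by $wK_\phi$, where $w$ multiplies the $d$ orbitals of atom $i$ by $w_i$. Equation (10) becomes $\mu\le\mathrm{tr}\,w(\Pi_2+\frac12\Pi_1)X$. In deriving Eq. (14), we attach a factor $w^{1/2}$ to each of $I_{\pm2}$ and $I_{\pm1}$ and use $\|wl_\pm\|\le\sqrt6$. With $b=3/2$ this gives

$$2\Gamma\ge2\,\mathrm{tr}\,w^2\Pi_1Y-\tfrac32\mathrm{tr}\,w\Pi_2D^2-\mathrm{tr}\,w\Pi_1Y^2.$$

Equation (9) then yields

$$\mu-\Gamma\le\mathrm{tr}\,w\Pi_2+\mathrm{tr}\,(w-w^2)\Pi_1=2\sum_iw_i(2-w_i),$$

which proves Eq. (21). No alloy can thus exceed the limit of its most strongly coupled constituent.

Orbital correlations, in contrast, do break the limit. By Hund's second rule, two minority $d$ electrons form a term with $L=3$. An axial field that is small compared with the term splitting but large compared with $\lambda$ can select $L_z=\pm3$. SOC splits this doublet into $\pm3\lambda/2$ for $\hat z$ and has no matrix elements within it for in-plane magnetization. Hence $E_\perp(\pi/2)\to3\lambda/2$ at $n=2$, where band theory allows only $\lambda$.

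## IV. CONCLUSIONS

For strong ferromagnets with a threefold or higher axis, the largest perpendicular anisotropy within band theory is exactly $\lambda_{so}\min(n,1,5-n)$ per atom. The bound needs neither perturbation theory nor the force theorem. In the tight-binding scheme, its maximum is approached only by a flat $(xy,\,x^2-y^2)$ doublet at the Fermi level. The degeneracies whose importance was established in Ref. [4] are thus also necessary for the optimum.

These are limits, and real films lie far below them. For the Fe monolayer of Ref. [4], $\lambda_{so}=50$ meV, while the calculated anisotropy is 0.41 meV. The limits do show what no change of lattice, thickness or filling can achieve. In a uniaxial film whose SOC resides in the $d$ shell, a perpendicular magnetocrystalline anisotropy above the bound of Eq. (19) cannot be reproduced by any tight-binding fit with the given majority band.

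Three constants remain undetermined. Without symmetry, the optimal constant is known only to lie between $21/20$ and $5/4$. For an easy plane we have only the upper bound $5/4$. For weak ferromagnets, Eq. (19) holds but is not claimed to be optimal. The exact temperature dependence of the maximum also remains open.
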